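\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Dil}{\mathbf{D}}
\newcommand{\Lam}{\overline{\Lambda}}
\newcommand{\wto}{\xrightarrow{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathcal{P}(\mathbb{R})}

\begin{document}

\title{On a maximal extension of the Bercovici-Pata bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}
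\maketitle

\begin{abstract}
Hotta, M\l otkowski, Sakuma and Ueda extended the Bercovici-Pata bijection to certain quasi-infinitely divisible (QID) distributions built from the Cauchy law. We determine all QID distributions to which the bijection extends, by a necessary and sufficient condition on the characteristic triplet, and we show that every L\'evy measure is the negative part of a triplet which is both classical and free. We then extend the bijection beyond the QID class. The resulting map is a semigroup isomorphism and a homeomorphism onto its image, and it is maximal among distributions whose characteristic function has a logarithm with a Laplace transform. It has no continuous extension to the weak closure of its domain.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical and free infinitely divisible distributions are described by the same data: a Gaussian part $a\ge0$, a L\'evy measure $\nu$ and a real number $\gamma$. Matching the triplets $(a,\nu,\gamma)$ defines the Bercovici-Pata bijection $\Lambda$ \cite{BP}. It carries classical convolution to free convolution, commutes with affine maps, and is a homeomorphism for weak convergence \cite{BNT02}. Bo\.zejko asked whether $\Lambda$ extends to a larger class of distributions (see \cite{HMSU}).

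The first candidates are the quasi-infinitely divisible (QID) distributions, studied by Lindner, Pan and Sato \cite{LPS}, for which $\nu$ may be signed. Hotta, M\l otkowski, Sakuma and Ueda \cite{HMSU} introduced their free analogues, the FQID distributions. They showed that a signed triplet can be classical without being free, and conversely. They also answered Bo\.zejko's question by proving that
\begin{equation}\label{eq:HMSU}
\Big(0,\ \frac{c}{\pi x^2}\,dx-p(\delta_{-\lambda}+\delta_\lambda),\ 0\Big)
\end{equation}
is both classical and free when $\lambda>0$, $0<p\le 9/4$ and $c=4\lambda\sqrt p$ \cite[Corollary 5.4]{HMSU}. Their method gives sufficient conditions for subtracting, from the L\'evy measure of a Cauchy law, a symmetric measure $\rho$ with $\int(|x|\vee x^2)\rho(dx)<\infty$. We know of no larger extension in the literature. Their work leaves open how far $\Lambda$ can be extended and whether an extension remains continuous.

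Two earlier ideas are our starting points. Chistyakov and G\"otze \cite[Theorem 2.2]{CG} characterized the real polynomials $\varphi$ in $1/z$ which are Voiculescu transforms, in terms of the component at infinity of the set $\{\Im(z+\varphi(z))>0\}$. We use the same component, for functions which may be singular along the whole real line and at infinity. Barndorff-Nielsen and Thorbj\o rnsen \cite{BNT04} (see also Jurek \cite{Jur}) expressed the Voiculescu transform of $\Lambda(\mu)$ as a Laplace transform of $\log\widehat\mu$. We take their formula as the definition of the extension.

Our aim is to construct a maximal extension of $\Lambda$ and to show that it keeps the algebraic and topological properties of $\Lambda$. Section 2 fixes notation and recalls the facts we need. In Section 3, we give a necessary and sufficient condition for a signed triplet to be free (Theorem \ref{thm:criterion}). In Section 4, we apply it to examples. We find the exact threshold in \eqref{eq:HMSU} on the free side for $p\le4$, and we prove that \emph{every} L\'evy measure, with no symmetry or moment assumption, is the negative part of a triplet which is both classical and free (Theorem \ref{thm:negative}). We also show that the FQID class is not weakly closed, which settles a problem in \cite[Section 3.3]{HMSU}.

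Section 5 contains the main result, Theorem \ref{thm:main}. We extend $\Lambda$ to a semigroup which contains every QID distribution that any additive extension could contain, and also distributions which are not QID. The extension is a homeomorphism onto its image, and it cannot be continued additively to any further $\mu$ for which $\log\widehat\mu$ is continuous and has a Laplace transform. Finally, we show that a real zero of $\widehat\mu$ can prevent a continuous extension (Theorem \ref{thm:zeros}).

\section{Preliminaries}

\subsection{Free additive convolution}

We write $\P$ for the set of probability measures on $\R$, $\wto$ for weak convergence, and $\Dil_c$ for the push-forward by $x\mapsto cx$. For $m\in\P$, put
\[
G_m(z):=\int_\R\frac{m(dx)}{z-x},\qquad F_m(z):=\frac1{G_m(z)},\qquad z\in\C^+.
\]
A \emph{truncated cone} is a set $\Gamma_{\alpha,\beta}:=\{z:|\Re z|<\alpha\Im z,\ \Im z>\beta\}$ with $\alpha,\beta>0$. We use the following results of Bercovici and Voiculescu \cite[Section 5]{BV93}.

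\begin{enumerate}[(F1)]
\item An analytic map $F:\C^+\to\C^+$ equals $F_m$ for some $m\in\P$ if and only if $F(iy)/iy\to1$ as $y\to\infty$. In this case $\Im F(z)\ge\Im z$.
\item For every $\alpha$ there is $\beta$ such that $F_m$ has a right inverse $F_m^{-1}$ on $\Gamma_{\alpha,\beta}$, and the \emph{Voiculescu transform} $\varphi_m(z):=F_m^{-1}(z)-z$ is $o(|z|)$ there. For large $y$ we have $\varphi_m(F_m(iy))=iy-F_m(iy)$. The function $\varphi_m$ determines $m$, and $\varphi_{m\boxplus m'}=\varphi_m+\varphi_{m'}$.
\item $m$ is freely infinitely divisible if and only if $\varphi_m$ extends analytically to $\C^+$ with $\Im\varphi_m\le0$.
\item $m_n\wto m$ if and only if, on some common truncated cone, $\varphi_{m_n}\to\varphi_m$ locally uniformly and $\varphi_{m_n}(z)=o(|z|)$ uniformly in $n$.
\end{enumerate}

We say that an analytic function \emph{is a Voiculescu transform} if it agrees with some $\varphi_m$ on a truncated cone.

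\subsection{Characteristic triplets}

If $\widehat\mu(t):=\int e^{itx}\mu(dx)$ has no real zeros, $\psi_\mu$ denotes its continuous logarithm with $\psi_\mu(0)=0$. If $\mu_n\wto\mu$, then these logarithms converge uniformly on every interval $[-T,T]$ on which $\widehat\mu$ has no zeros (cf.\ \cite[Lemma 7.7]{Sato}).

A \emph{triplet} $(a,\nu,\gamma)$ consists of $a,\gamma\in\R$ and a difference $\nu=\nu^+-\nu^-$ of two mutually singular L\'evy measures. We call $\nu^-$ its \emph{negative part}. A difference of arbitrary L\'evy measures is brought to this form by cancellation. With a triplet we associate the functions
\begin{align}
\psi(t)&:=i\gamma t-\frac a2t^2+\int_\R\big(e^{itx}-1-itx\mathbf 1_{[-1,1]}(x)\big)\nu(dx),\qquad t\in\R,\label{eq:psi}\\
\varphi(z)&:=\gamma+\frac az+\int_\R\Big(\frac{zx}{z-x}-x\mathbf 1_{[-1,1]}(x)\Big)\nu(dx),\qquad z\in\C^+.\label{eq:phi}
\end{align}
The triplet is \emph{classical} if $\psi=\psi_\mu$ for some $\mu\in\P$. Then $\mu$ is called QID, it determines the triplet, and $a\ge0$ \cite[Section 2]{LPS}. The triplet is \emph{free} if $\varphi$ is the Voiculescu transform of some $m\in\P$, which is then called FQID. This is the definition of \cite{HMSU}, since $z\varphi(1/z)$ is the free L\'evy-Khintchine expression for the $R$-transform.

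Triplets with $a\ge0$ and $\nu^-=0$ are both classical and free. They parametrize the infinitely divisible classes ${\rm ID}(*)$ and ${\rm ID}(\boxplus)$, and this defines $\Lambda:{\rm ID}(*)\to{\rm ID}(\boxplus)$. Each of the two properties is preserved under sums of triplets, changes of $\gamma$, and dilations $(a,\nu)\mapsto(c^2a,\Dil_c\nu)$.

\subsection{A Phragm\'en-Lindel\"of lemma}

The following facts are classical. We recall the proof because the constant in (i) will matter.

\begin{lem}\label{lem:PL}
Let $T>0$.
\begin{enumerate}[\rm(i)]
\item Let $f$ be continuous on $\{\Im z\ge b\}$ and analytic in its interior. If $|f|\le C$ and $f(iy)=O(e^{-Ty})$ as $y\to\infty$, then $|f(z)|\le Ce^{-T(\Im z-b)}$.
\item If $k\in L^1[0,T]$ and $\int_0^Tk(t)e^{-yt}dt=O(e^{-Sy})$ for every $S<T$, then $k=0$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $f(z)e^{-iT(z-ib)}$ has exponential type and is bounded on the line $\Im z=b$ and on the ray $i[b,\infty)$. By the Phragm\'en-Lindel\"of theorem in the two quadrants, it is bounded. Hence it is bounded by its supremum on the line, which is at most $C$.

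(ii) Let $0<S<T$ and $f(z):=\int_0^Sk(t)e^{izt}dt$. Then $f(iy)=O(e^{-Sy})$, so the entire function $e^{-iSz}f(z)$ is bounded on $\C^+$ by (i). It is also bounded on the lower half-plane and tends to $0$ along the negative imaginary axis. Thus $f=0$, and $k=0$ a.e.\ on $[0,S]$.
\end{proof}

\section{Free characteristic triplets}

\subsection{A necessary and sufficient condition}

For a triplet $(a,\nu,\gamma)$, define
\[
P(z):=\frac a{|z|^2}+\int_\R\frac{x^2}{|z-x|^2}\,\nu(dx),\qquad z\in\C^+.
\]
By \eqref{eq:phi},
\begin{equation}\label{eq:P}
\Im\varphi(z)=-P(z)\Im z,\qquad \Im(z+\varphi(z))=(1-P(z))\Im z.
\end{equation}
Since $\varphi$ is a difference of two Voiculescu transforms, it is $o(|z|)$ in every truncated cone. In particular $P(iy)\to0$ as $y\to\infty$.

\begin{thm}\label{thm:criterion}
Let $\Omega$ be the connected component of $\{z\in\C^+:P(z)<1\}$ which contains $iy$ for all large $y$. The triplet $(a,\nu,\gamma)$ is free if and only if $P\ge0$ on $\Omega$. In this case $z+\varphi(z)$ is injective on $\Omega$.
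\end{thm}

Sufficiency will follow from a more flexible statement. Call a simply connected domain $U\subset\C^+$ \emph{admissible} if for every $\alpha>0$ it contains some $\Gamma_{\alpha,\beta}$.

\begin{lem}\label{lem:barrier}
Let $U$ be admissible. Let $\varphi$ be continuous on $\overline U\cap\C^+$, analytic on $U$, and $o(|z|)$ at infinity in every truncated cone. If
\[
\Im\varphi\le0\ \text{ on }U,\qquad \Im(z+\varphi(z))\le0\ \text{ on }\partial U\cap\C^+,
\]
then $\varphi$ is a Voiculescu transform. In particular, a triplet is free if $P\ge0$ on $U$ and $P\ge1$ on $\partial U\cap\C^+$.
\end{lem}

\subsection{Proof of the criterion}

We have no estimate for $\varphi$ when $z\to\infty$ tangentially, so the argument principle does not apply directly. We use minimal harmonic functions instead.

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Put $H(z):=z+\varphi(z)$ and $u:=\Im H$. For each $\alpha$, we have $u>0$ on $\Gamma_{\alpha,\beta}$ when $\beta$ is large. Let $\Omega$ be the component of $\{z\in U:u(z)>0\}$ containing these cones. The interior of a Jordan curve in $\Omega$ lies in $U$, and $u>0$ there by the minimum principle. Hence $\Omega$ is simply connected. By the assumptions, $0<u(z)\le\Im z$ on $\Omega$ and $u=0$ on $\partial\Omega\cap\C^+$.

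We claim that every harmonic function $v$ on $\Omega$ with $0\le v\le u$ is a multiple of $u$. The functions $v(Rz)/R$ are defined on any given compact subset of $\C^+$ when $R$ is large, and they lie between $0$ and $\Im z$. Along some sequence $R_j\to\infty$ they converge locally uniformly to a harmonic function on $\C^+$ with the same bounds. By the Herglotz representation, this limit is $\theta\Im z$ for some $\theta\in[0,1]$. Also $u(Rz)/R\to\Im z$ locally uniformly.

Set $w:=|v-\theta u|$ on $\Omega$ and $w:=0$ on $\C^+\setminus\Omega$. Then $w$ is continuous and subharmonic on $\C^+$, $w(z)\le\Im z$, and $w(R_jz)/R_j\to0$ locally uniformly. The last two properties give
\[
\varepsilon_j:=R_j^{-1}\sup\{w(z):z\in\C^+,\ |z|=R_j\}\longrightarrow0.
\]
By the maximum principle in the half-disc,
\[
w(z)\le\varepsilon_jR_j\cdot\frac2\pi\arg\frac{R_j+z}{R_j-z},\qquad z\in\C^+,\ |z|<R_j.
\]
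For fixed $z$, the right-hand side is $O(\varepsilon_j)$. Thus $w=0$, and the claim follows.

Let $f:\C^+\to\Omega$ be a conformal bijection. By the claim, every nonnegative harmonic minorant of $\Im(H\circ f)$ is a multiple of it. So the measure on $\R\cup\{\infty\}$ in the Nevanlinna representation of $H\circ f:\C^+\to\C^+$ is concentrated at one point. This means that $H(f(z))$ equals $b+cz$ or $b+c/(x-z)$, with $b,x\in\R$ and $c>0$. Therefore $H:\Omega\to\C^+$ is a bijection.

Let $F:\C^+\to\Omega$ be its inverse. As for every analytic self-map of $\C^+$, the quotient $F(z)/z$ has a nontangential limit at infinity. Since $H(iy)=iy(1+o(1))$ and $F(H(iy))=iy$, the limit is $1$. By (F1), $F=F_m$ for some $m\in\P$, and then $\varphi_m=\varphi$ on a truncated cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $H(z):=z+\varphi(z)$. By \eqref{eq:P}, $\Omega$ is a component of $\{\Im H>0\}$. As above, it is admissible, and $P=1$ on $\partial\Omega\cap\C^+$. If $P\ge0$ on $\Omega$, then Lemma \ref{lem:barrier} applies with $U=\Omega$.

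Conversely, let $\varphi=\varphi_m$ on a truncated cone. As in \cite[Section 3.2]{HMSU}, the identity $F_m(H(z))=z$ extends to $\Omega$ by analytic continuation, because $H(\Omega)\subset\C^+$. So $H$ is injective on $\Omega$, and $\Im z\ge\Im H(z)$ there by (F1). By \eqref{eq:P}, this says that $P\ge0$ on $\Omega$.
\end{proof}

\section{Examples}

\subsection{The exact threshold for the Cauchy family}

For $0<p\le4$, define $c_*(p)>0$ by
\[
c_*(p)^2:=\frac12\Big((1+2p)^{3/2}-1+5p+\frac{p^2}2\Big).
\]
As $p\to0$, we have $c_*(p)\sim2\sqrt p$, which is half of the value used in \cite{HMSU}.

\begin{prop}\label{prop:cauchy}
Let $c,\lambda>0$ and $0<p\le4$. The triplet \eqref{eq:HMSU} is free if and only if $c\ge\lambda c_*(p)$. If $p\le1/4$, the same inequality is necessary and sufficient for it to be both classical and free.
\end{prop}

\begin{proof}
After a dilation, $\lambda=1$. Then $z+\varphi(z)=K(z)-ic$, where
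\[
K(z):=z-\frac p{z-1}-\frac p{z+1}
\]
is a proper self-map of $\C^+$ of degree $3$. With $v:=z^2-1$, the equation $K'(z)=0$ becomes $v^2+2pv+4p=0$. As $p\le4$, each root satisfies $\Re v=-p$ and $|v|^2=4p$, and $K$ has two critical points in $\C^+$, counted with multiplicity. At these points $K^2=(1+v)(1-\bar v/2)^2$, whence
\[
|K|^2=(1+2p)^{3/2},\qquad \Re(K^2)=1-5p-\frac{p^2}2 .
\]
Thus $\Im K=c_*(p)$ at both of them.

The components of $\{\Im K>c\}$ are simply connected by the minimum principle. They are mapped properly onto $\{\Im z>c\}$, with degrees adding up to $3$, and a component of degree $d$ contains $d-1$ critical points by the Riemann-Hurwitz formula. If $c<c_*(p)$, there is therefore a single component, of degree $3$, and the triplet is not free by Theorem \ref{thm:criterion}. If $c\ge c_*(p)$, all degrees are $1$. Then $K-ic$ maps $\Omega$ bijectively onto $\C^+$, and the last paragraph of the proof of Lemma \ref{lem:barrier} shows that the triplet is free.

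For $p\le1/4$, the triplet is classical whenever $c^2\ge2p(4p+1)$, by \cite[Proposition 5.3]{HMSU}. It remains to note that $c_*(p)^2\ge4p\ge2p(4p+1)$.
\end{proof}

\subsection{Convolution powers}

Part (i) of the next result is in the spirit of the superconvergence theorem of Bercovici and Voiculescu \cite{BV95}, but it assumes nothing about $\nu^+$.

\begin{thm}\label{thm:powers}
Let $(a,\nu,\gamma)$ be the triplet of a QID distribution $\mu$.
\begin{enumerate}[\rm(i)]
\item If $\nu^-$ has bounded support, then the triplet of $\mu^{*n}$ is free for all large $n$.
\item Suppose that $a=0$, that $\nu$ is concentrated on $\Z$, and that $\int x^2\nu^+(dx)<\infty$. If $\nu^-$ has unbounded support, then the triplet of $\mu^{*n}$ is not free for any $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma^+:=a\delta_0+x^2\nu^+(dx)$ and $\sigma^-:=x^2\nu^-(dx)$. Passing from $\mu$ to $\mu^{*n}$ replaces $P$ by $nP$.

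(i) We may assume that $\mu$ is not a point mass. The measure $\sigma^-$ is finite. If $\sigma^+$ is finite too, then $\psi_\mu$ is twice differentiable, and $\sigma^+(\R)-\sigma^-(\R)=-\psi_\mu''(0)$ is the variance of $\mu$. So in any case $\sigma^+(\R)>\sigma^-(\R)$. Choose $r$ such that $[-r,r]$ supports $\sigma^-$ and $\sigma^+([-r,r])>\sigma^-(\R)$. There are $\delta>0$ and $R>r$ such that
\[
P(z)\ge\frac{\sigma^+([-r,r])}{(|z|+r)^2}-\frac{\sigma^-(\R)}{(|z|-r)^2}\ge\frac\delta{|z|^2},\qquad|z|\ge R.
\]
For $n\ge R^2/\delta$, apply Lemma \ref{lem:barrier} with $U=\{z\in\C^+:|z|>R\}$.

(ii) Fix $n$, and let $\Omega$ be the component associated with $nP$. Since $P(z)\le\sigma^+(\R)/(\Im z)^2$, it contains a half-plane $\{\Im z>b\}$. If $\nu(\{k\})<0$, then
\[
\sup_{y>0}P(k+iy)\le\sum_{j\ne k}\frac{\sigma^+(\{j\})}{(j-k)^2},
\]
and this sum tends to $0$ as $|k|\to\infty$. Hence $\Omega$ contains the ray $k+i(0,\infty)$ for some such $k$. But $P(k+iy)\to-\infty$ as $y\to0$, so the condition of Theorem \ref{thm:criterion} fails.
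\end{proof}

\begin{ex}\label{ex:bernoulli}
For $0<q<1$, the Bernoulli distribution $B_q:=(\delta_0+q\delta_1)/(1+q)$ satisfies
\begin{equation}\label{eq:bernoulli}
\psi_{B_q}(t)=\sum_{k\ge1}\frac{(-1)^{k+1}q^k}{k}(e^{ikt}-1).
\end{equation}
By (ii), none of the binomial distributions $B_q^{*n}$ has a free triplet. The case $n=1$ is in \cite[Section 4.4]{HMSU}.

On the other hand, consider P.~L\'evy's example $Q(s):=1+2s-s^2+3s^3+3s^4$ (see \cite{Luk}). The polynomials $Q^2$, $Q^3$ and $Q+Q^2/2$ have nonnegative coefficients, so $e^{Q(s)-Q(1)}$ is a probability generating function. By (i), the triplet $(0,n(2\delta_1-\delta_2+3\delta_3+3\delta_4),0)$ is both classical and free for all large $n$. Thus no Cauchy component is needed.
\end{ex}

\subsection{Triplets with a prescribed negative part}

\begin{thm}\label{thm:negative}
For every L\'evy measure $\rho$ there is a purely atomic L\'evy measure $\lambda$, singular with respect to $\rho$, such that $(a,\lambda-\rho,\gamma)$ is both classical and free for all $a\ge0$ and $\gamma\in\R$.
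\end{thm}

Let $\Delta$ be the set of nonzero dyadic rationals. We first treat the small jumps.

\begin{lem}\label{lem:small}
Let $\rho_0$ be a L\'evy measure on $[-1,1]$. There are a L\'evy measure $\lambda_1$ concentrated on $\Delta$ and a constant $C$ such that, for all small $\varepsilon>0$, some triplet $(0,\lambda_1-\varepsilon\rho_0,\gamma_\varepsilon)$ is classical, with a density $g_\varepsilon$ satisfying
\begin{equation}\label{eq:g}
C^{-1}e^{-|x|}\le g_\varepsilon(x)\le Ce^{-|x|},\qquad x\in\R.
\end{equation}
\end{lem}

\begin{proof}
For a L\'evy measure $\eta$ on $[-1,1]$, put
\[
\Psi_\eta(\zeta):=\int(e^{i\zeta x}-1-i\zeta x)\eta(dx),\qquad A_\eta(t):=\int(1-\cos tx)\eta(dx).
\]
The function $\Psi_\eta$ is entire, and
\[
\Re\Psi_\eta(t+is)=-\int e^{-sx}(1-\cos tx)\eta(dx)+\int(e^{-sx}-1+sx)\eta(dx).
\]
Hence, with a constant $C_\eta$,
\begin{equation}\label{eq:strip}
-e^2A_\eta(t)\le\Re\Psi_\eta(t+is)\le C_\eta-e^{-2}A_\eta(t),\qquad t\in\R,\ |s|\le2.
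\end{equation}

Define $\lambda_0:=\sum_{k\ge0}w_k\delta_{2^{-k}}$, where $w_k:=2^k+\rho_0(\{|x|>2^{-k-1}\})$. It is a L\'evy measure, since $\sum_k4^{-k}w_k\le2+\frac{16}3\int x^2\rho_0(dx)$. Given $|t|\ge1$, let $j$ be the least integer with $2^j\ge|t|$. We use $1-\cos u\ge u^2/3$ for $|u|\le1$, and separate the term $k=j$ from the terms $k>j$:
\begin{align*}
A_{\lambda_0}(t)\ge\frac13\sum_{k\ge j}w_kt^24^{-k}
&\ge\frac{|t|+\rho_0(\{|x|>2^{-j-1}\})}{12}+\frac13\int_{|x|\le2^{-j-1}}t^2x^2\rho_0(dx)\\
&\ge\frac{|t|+A_{\rho_0}(t)}{24}.
\end{align*}
Put $\Phi_\varepsilon:=\exp(\Psi_{\lambda_0}-\varepsilon\Psi_{\rho_0})$. By \eqref{eq:strip}, there are $c_1,C_1>0$ such that $|\Phi_\varepsilon(t+is)|\le C_1e^{-c_1|t|}$ for $|s|\le2$ and $0\le\varepsilon\le e^{-4}/24$. Consider the real continuous functions
\[
p_\varepsilon(x):=\frac1{2\pi}\int_\R\Phi_\varepsilon(t)e^{-itx}dt.
\]
Moving the line of integration to $s=\pm2$ and using dominated convergence, we obtain
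\begin{equation}\label{eq:p}
\sup_xe^{2|x|}|p_0(x)|<\infty,\qquad\lim_{\varepsilon\to0}\sup_xe^{2|x|}|p_\varepsilon(x)-p_0(x)|=0.
\end{equation}
Moreover $p_0=q*q$, where $q$ is the probability density with characteristic function $\exp(\Psi_{\lambda_0}/2)$. This characteristic function decays exponentially, so $q$ is real analytic and thus positive almost everywhere. Hence $p_0>0$ everywhere.

Let $\xi$ be the distribution on $\Z$ with $\xi(\{k\})$ proportional to $e^{-|k|}$. It is the law of a difference of two independent geometric variables, so it is compound Poisson with L\'evy measure $\lambda_\xi:=\sum_{k\ne0}|k|^{-1}e^{-|k|}\delta_k$. Set $g_\varepsilon:=\xi*p_\varepsilon$. We have
\[
g_0(x)\ge\xi(\{\lfloor x\rfloor\})\min_{[0,1]}p_0,\qquad \sum_{k\in\Z}e^{-|k|}e^{-2|x-k|}=O(e^{-|x|}).
\]
Together with \eqref{eq:p}, this gives \eqref{eq:g} for small $\varepsilon$. So $g_\varepsilon$ is a probability density with characteristic function $\widehat\xi\,\Phi_\varepsilon$, and we take $\lambda_1:=\lambda_0+\lambda_\xi$.
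\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
For all but countably many $h>0$, the set $h\Delta$ contains no atom of $\rho$. After a dilation we may therefore assume $\rho(\Delta)=0$, and it suffices to find $\lambda$ concentrated on $\Delta$. Let $\rho_0$ and $\rho_1$ be the restrictions of $\rho$ to $[-1,1]$ and to its complement. Let $\langle x\rangle$ denote $x$ rounded to an integer towards zero, and let $\kappa$ be the image of $\rho_1$ under $x\mapsto\langle x\rangle$. It is a measure on $\Z\setminus\{0\}$ with finite mass $r:=\rho_1(\R)$.

We start with the classical side. Put $\chi:=\sum_{n\ge0}2^{-n-1}(\kappa/r)^{*n}$, or $\chi:=\delta_0$ if $r=0$. This compound geometric distribution is compound Poisson, with a L\'evy measure $\lambda_2$ on $\Z\setminus\{0\}$, and $\kappa*\chi\le2r\chi$. Take $g_\varepsilon$ from Lemma \ref{lem:small}. By \eqref{eq:g}, $\rho_1*g_\varepsilon\le eC^2\kappa*g_\varepsilon$. Hence $f_\varepsilon:=\chi*g_\varepsilon$ satisfies
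\[
\rho_1*f_\varepsilon\le Mf_\varepsilon,\qquad M:=2erC^2.
\]
For small $\varepsilon$ it follows that
\[
e^{\varepsilon r}\sum_{n\ge0}\frac{(-\varepsilon)^n}{n!}\rho_1^{*n}*f_\varepsilon\ge e^{\varepsilon r}(2-e^{\varepsilon M})f_\varepsilon\ge0.
\]
The left-hand side has Fourier transform $\widehat{f_\varepsilon}(t)\exp(-\varepsilon\int(e^{itx}-1)\rho_1(dx))$, so it is a probability density. Thus $(0,\lambda_1+\lambda_2-\varepsilon\rho,0)$ is classical. Taking $\varepsilon=1/N$ with a large integer $N$, and then the $N$-th convolution power, we see that $(0,N(\lambda_1+\lambda_2)-\rho,0)$ is classical.

We turn to the free side. Let $\Im z\ge1$. If $|x|>1$, then $|x|\le2|\langle x\rangle|$ and $|z-\langle x\rangle|\le2|z-x|$. If $|x|\le1$, then $|z-1|\le3|z-x|$. Therefore
\[
\int\frac{x^2\rho(dx)}{|z-x|^2}\le\int\frac{x^2\lambda_3(dx)}{|z-x|^2},\qquad\lambda_3:=16\kappa+9\Big(\int x^2\rho_0(dx)\Big)\delta_1.
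\]
Now set
\[
\lambda:=N(\lambda_1+\lambda_2)+\lambda_3+2\sum_{k\in\Z\setminus\{0\}}k^{-2}\delta_k.
\]
For $a\ge0$, the triplet $(a,\lambda-\rho,\gamma)$ is a sum of classical triplets, so it is classical. Its function $P$ satisfies $P(z)\ge2\sum_{k\ne0}|z-k|^{-2}$ for $\Im z\ge1$. This bound is at least $1$ when $\Im z=1$, since some nonzero integer lies within distance $1$ of $\Re z$. By Lemma \ref{lem:barrier} with $U=\{\Im z>1\}$, the triplet is free.
\end{proof}

\subsection{A limit of FQID distributions which is not FQID}

\begin{prop}\label{prop:notclosed}
There is $m_0\in\P$ with $\varphi_{m_0}(z)=-2i+i/(z^2-1)$. It is a weak limit of FQID distributions, but it is not FQID.
\end{prop}

\begin{proof}
For $\varepsilon\ge0$, put $\varphi_\varepsilon(z):=-2i+i/((z+i\varepsilon)^2-1)$. Then $|\varphi_\varepsilon(z)+2i|\le(\Im z+\varepsilon)^{-2}$. By Lemma \ref{lem:barrier} with $U=\{\Im z>1\}$, there is $m_\varepsilon\in\P$ with $\varphi_{m_\varepsilon}=\varphi_\varepsilon$, and the proof of the lemma gives this identity on $\{\Im z>3\}$. By (F4), $m_\varepsilon\wto m_0$ as $\varepsilon\to0$.

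If $\varepsilon>0$, then $\Im(\varphi_\varepsilon-ic)\le0$ on $\C^+$ for large $c$. By (F3), the free convolution of $m_\varepsilon$ with a Cauchy law is freely infinitely divisible, so $m_\varepsilon$ is FQID. For a function of the form \eqref{eq:phi}, dominated convergence gives $\lim_{y\downarrow0}iy\varphi(1+iy)=\nu(\{1\})\in\R$. For $\varphi_0$ this limit is $i/2$. Hence $m_0$ is not FQID.
\end{proof}

\section{A maximal extension of the Bercovici-Pata bijection}

\subsection{Definition and convolution properties}

Let $\calN$ be the set of all $\mu\in\P$ such that $\widehat\mu$ has no real zeros and
\begin{equation}\label{eq:growth}
\int_0^\infty|\psi_\mu(t)|e^{-bt}dt<\infty
\end{equation}
for some $b>0$. For such $\mu$, define
\[
L_\mu(z):=-iz^2\int_0^\infty\overline{\psi_\mu(t)}\,e^{izt}dt,\qquad\Im z\ge b.
\]
Since $\psi_\mu(t)\to0$ as $t\to0$, we have $L_\mu(z)=o(|z|)$ at infinity in every truncated cone.

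The integrand in \eqref{eq:psi} is $O((1+t^2)(1\wedge x^2))$, so every QID distribution $\mu$ belongs to $\calN$. By Fubini's theorem and the formula $\int_0^\infty t^ke^{izt}dt=k!\,(i/z)^{k+1}$,
\begin{equation}\label{eq:laplace}
L_\mu=\varphi,\quad\text{where $\varphi$ is given by \eqref{eq:phi} for the triplet of $\mu$.}
\end{equation}
For $\mu\in{\rm ID}(*)$, this is the formula of \cite{BNT04,Jur} mentioned in the introduction.

\begin{defn}
Let $\calD$ be the set of all $\mu\in\calN$ for which $L_\mu$ is a Voiculescu transform. For $\mu\in\calD$, define $\Lam(\mu)\in\P$ by $\varphi_{\Lam(\mu)}=L_\mu$.
\end{defn}

An \emph{additive extension} of $\Lambda$ is a map $\Lambda':\mathcal S\to\P$, defined on a convolution semigroup $\mathcal S$ with ${\rm ID}(*)\subset\mathcal S\subset\P$, which agrees with $\Lambda$ on ${\rm ID}(*)$ and satisfies $\Lambda'(\mu*\mu')=\Lambda'(\mu)\boxplus\Lambda'(\mu')$.

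\begin{thm}\label{thm:main}
The map $\Lam:\calD\to\P$ has the following properties.
\begin{enumerate}[\rm(i)]
\item It is an injective additive extension of $\Lambda$, and it commutes with translations and dilations.
\item A QID distribution belongs to $\calD$ if and only if its triplet satisfies the condition of Theorem \ref{thm:criterion}.
\item If $\Lambda':\mathcal S\to\P$ is any additive extension of $\Lambda$ and $\mu\in\mathcal S$ is QID, then $\mu\in\calD$ and $\Lambda'(\mu)=\Lam(\mu)$.
\item $\calD$ is weakly closed in $\calN$, and $\Lam$ is a homeomorphism onto its image.
\item If an additive extension $\Lambda':\mathcal S\to\P$ extends $\Lam$, then $\mathcal S\cap\calN=\calD$.
\end{enumerate}
\end{thm}

By (iii), the extension in \cite[Section 5]{HMSU} is a restriction of $\Lam$, so it is a homeomorphism as well. We prove (i)--(iii) now, and (iv) and (v) in the next two subsections.

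\begin{proof}[Proof of Theorem \ref{thm:main}(i)--(iii)]
We have $L_{\mu*\mu'}=L_\mu+L_{\mu'}$, so $\calD$ is a semigroup and $\Lam$ is additive by (F2). Formula \eqref{eq:laplace} shows that $\Lam$ extends $\Lambda$, and together with Theorem \ref{thm:criterion} it gives (ii). Injectivity follows from the uniqueness theorem for Laplace transforms. Translations are convolutions with point masses. Both $L_\mu$ and the Voiculescu transform change by $f(z)\mapsto cf(z/c)$ under $\Dil_c$ with $c>0$, and by $f(z)\mapsto-\overline{f(-\bar z)}$ under $\Dil_{-1}$. This proves (i).

For (iii), choose $\mu_1,\mu_2\in{\rm ID}(*)$ with $\mu*\mu_1=\mu_2$. Then $\Lambda'(\mu)\boxplus\Lambda(\mu_1)=\Lambda(\mu_2)$, so $\varphi_{\Lambda'(\mu)}=L_{\mu_2}-L_{\mu_1}=L_\mu$.
\end{proof}

\begin{ex}
The function $\exp(-3|t|+\sin|t|)$ is even, convex on $[0,\infty)$ and tends to $0$. By P\'olya's theorem \cite[Section XV.3]{Fel}, it is the characteristic function of some $\mu\in\calN$. We find
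\[
L_\mu(z)=-3i+\frac{iz^2}{z^2-1}=-2i+\frac i{z^2-1}.
\]
So $\mu\in\calD$, and $\Lam(\mu)$ is the distribution $m_0$ of Proposition \ref{prop:notclosed}. Since $m_0$ is not FQID, $\mu$ is not QID by \eqref{eq:laplace}.
\end{ex}

\subsection{Continuity}

Weak convergence controls $\psi_\mu$ only on bounded intervals, whereas $L_\mu$ depends on all of $\psi_\mu$. The key point is that, for $\mu\in\calD$, the contribution of $[T,\infty)$ can be bounded in terms of the values of $\psi_\mu$ on $[0,T]$ alone. For $h\in L^\infty[0,T]$ and $m\in\P$, put
\[
E_T[h,m](z):=zG_m(z)^2-G_m(z)+i\int_0^T\overline{h(t)}\,e^{itF_m(z)}dt,\qquad z\in\C^+.
\]

\begin{lem}\label{lem:key}
Let $\mu\in\calD$, $m=\Lam(\mu)$ and $T>0$. Then
\begin{equation}\label{eq:key}
|E_T[\psi_\mu,m](z)|\le\Big(2+\int_0^T|\psi_\mu(t)|dt\Big)|z|\,e^{-T(\Im z-1)},\qquad\Im z\ge1.
\end{equation}
\end{lem}

\begin{proof}
Put $f(z):=E_T[\psi_\mu,m](z)/z$. For $\Im z\ge1$ we have $|G_m(z)|\le1$, so $|f(z)|\le2+\int_0^T|\psi_\mu|$. For large $y$, (F2) gives $iy-F_m(iy)=L_\mu(F_m(iy))$. Dividing by $F_m(iy)^2$, we obtain
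\[
E_T[\psi_\mu,m](iy)=-i\int_T^\infty\overline{\psi_\mu(t)}\,e^{itF_m(iy)}dt.
\]
This is $O(e^{-Ty})$ by \eqref{eq:growth} and the inequality $\Im F_m(iy)\ge y$. Now apply Lemma \ref{lem:PL}(i).
\end{proof}

\begin{lem}\label{lem:limit}
Let $\mu_n\in\calD$ and $m_n:=\Lam(\mu_n)\wto m$. Suppose that the functions $\psi_{\mu_n}$ are uniformly bounded on $[0,T]$ and converge to $h$ in the weak$^*$ topology of $L^\infty[0,T]$.
\begin{enumerate}[\rm(i)]
\item $E_T[\psi_{\mu_n},m_n]\to E_T[h,m]$ pointwise on $\C^+$.
\item If $m=\Lam(\mu)$ for some $\mu\in\calD$, then $h=\psi_\mu$ a.e.\ on $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $z$, we have $G_{m_n}(z)\to G_m(z)$, and so $e^{itF_{m_n}(z)}\to e^{itF_m(z)}$ uniformly in $t\in[0,T]$. This proves (i). In (ii), we pass to the limit in \eqref{eq:key} for $\mu_n$ and compare with \eqref{eq:key} for $\mu$. For some constant $C$, this gives
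\[
\Big|\int_0^T\overline{(h-\psi_\mu)(t)}\,e^{itF_m(z)}dt\Big|\le C|z|e^{-T\Im z},\qquad\Im z\ge1.
\]
Substitute $z=F_m^{-1}(iy)=iy(1+o(1))$ and apply Lemma \ref{lem:PL}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $\mu_n\in\calD$, and write $\psi_n:=\psi_{\mu_n}$ and $m_n:=\Lam(\mu_n)$.

\smallskip
\emph{Closedness of $\calD$ and continuity of $\Lam$.} Assume that $\mu_n\wto\mu\in\calN$, so that $\psi_n\to\psi_\mu$ locally uniformly. We first show that $\{m_n\}$ is tight. Put $r_n(y):=|iyG_{m_n}(iy)-1|$. Since $y|G_{m_n}(iy)|\ge1-r_n(y)$, inequality \eqref{eq:key} with $T=1$ gives, for $y\ge1$,
\[
r_n(y)(1-r_n(y))\le\varepsilon(y):=\sup_k\Big(y\int_0^1|\psi_k(t)|e^{-ty}dt+\Big(2+\int_0^1|\psi_k(t)|dt\Big)y^2e^{1-y}\Big).
\]
The functions $\psi_k$ are equicontinuous on $[0,1]$ and vanish at $0$, so $\varepsilon(y)\to0$ as $y\to\infty$. Choose $y_0\ge1$ with $\varepsilon(y)<1/4$ for $y\ge y_0$. Each $r_n$ is continuous, tends to $0$ at infinity, and omits the value $1/2$ on $[y_0,\infty)$. Hence $r_n<1/2$ there, and so $r_n(y)\le2\varepsilon(y)$. Therefore
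\[
\int_\R\frac{x^2}{x^2+y^2}\,m_n(dx)=\Re\big(1-iyG_{m_n}(iy)\big)\le2\varepsilon(y),\qquad y\ge y_0,
\]
which proves tightness.

Let $m$ be a subsequential limit of $\{m_n\}$. By Lemma \ref{lem:limit}(i), inequality \eqref{eq:key} holds for $\psi_\mu$ and $m$, for every $T$. By \eqref{eq:growth}, $\int_0^T|\psi_\mu|=O(e^{bT})$. Letting $T\to\infty$ and multiplying by $F_m(z)^2$, we get
\[
z-F_m(z)=L_\mu(F_m(z)),\qquad\Im z>b+1.
\]
Thus $\varphi_m=L_\mu$ on a truncated cone. It follows that $\mu\in\calD$ and $m_n\wto\Lam(\mu)$.

\smallskip
\emph{Continuity of the inverse.} Assume that $m_n\wto\Lam(\mu)$ with $\mu\in\calD$. We claim that $\{\psi_n\}$ is equicontinuous at $0$. If not, then along a subsequence there are $\delta>0$ and positive numbers $t_n\to0$ such that $|\psi_n(t_n)|=\delta$ and $|\psi_n|\le\delta$ on $[0,t_n]$. Put $\tilde\mu_n:=\Dil_{t_n}\mu_n$ and $\tilde\psi_n(t):=\psi_n(t_nt)$. Since $\{m_n\}$ is tight,
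\[
\Lam(\tilde\mu_n)=\Dil_{t_n}m_n\wto\delta_0=\Lam(\delta_0).
\]
By weak$^*$ compactness and Lemma \ref{lem:limit}(ii), $\tilde\psi_n\to0$ in the weak$^*$ topology of $L^\infty[0,1]$. In particular $\int_0^1\tilde\psi_n\to0$, and
\[
0\le\int_0^1\big(1-|e^{\tilde\psi_n(t)}|^2\big)dt\le-2\Re\int_0^1\tilde\psi_n(t)dt\longrightarrow0.
\]
The first integral is the integral of $1-(\sin x)/x$ with respect to the symmetrization $\tilde\mu_n*\Dil_{-1}\tilde\mu_n$, which therefore tends to $\delta_0$. Let $b_n$ be a median of $\tilde\mu_n$. The symmetrization inequality \cite[Section V.5]{Fel} gives $\tilde\mu_n*\delta_{-b_n}\wto\delta_0$, so $\tilde\psi_n(t)-ib_nt\to0$ uniformly on $[0,1]$. Integration over $[0,1]$ shows that $b_n\to0$. Hence $\tilde\psi_n(1)\to0$, contrary to $|\tilde\psi_n(1)|=\delta$. This proves the claim.

The claim implies that $\{\mu_n\}$ is tight. Let $\mu'$ be a subsequential limit, and let $T_*\in(0,\infty]$ be the first positive zero of $\widehat{\mu'}$, with $T_*=\infty$ if there is none. For $T<T_*$, the functions $\psi_n$ converge along the subsequence to the logarithm of $\widehat{\mu'}$, uniformly on $[0,T]$. By Lemma \ref{lem:limit}(ii), $\widehat{\mu'}=\widehat\mu$ on $[0,T_*)$. As $\widehat\mu$ has no zeros, continuity forces $T_*=\infty$. Thus $\mu'=\mu$, and $\mu_n\wto\mu$.
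\end{proof}

\subsection{Maximality}

For $c>0$, let $\mathbf s_c$ be the symmetric stable distribution with $\psi_{\mathbf s_c}(t)=-c|t|^{1/2}/\Gamma(3/2)$. With the principal branch of the square root,
\begin{equation}\label{eq:stable}
L_{\mathbf s_c}(z)=-ic(-iz)^{1/2},\qquad\Im L_{\mathbf s_c}(z)\le-c\sqrt{|z|/2},\qquad z\in\C^+.
\end{equation}

\begin{lem}\label{lem:stable}
Let $\mu\in\calN$ satisfy \eqref{eq:growth} with some $b\ge1$, and let $M\ge0$. Suppose that $\Im L_\mu(z)\le M|z|^{1/2}$ for all $z\in\C^+$ with $(\Im z)^2\ge b|z|$. Then $\mu*\mathbf s_c\in\calD$ for $c=\sqrt2\,(M+\sqrt b)$.
\end{lem}

\begin{proof}
The set $U:=\{z\in\C^+:(\Im z)^2>b|z|\}$ is the region above the graph of a continuous function. It is admissible and lies in $\{\Im z>b\}$. By \eqref{eq:stable}, $\Im L_{\mu*\mathbf s_c}(z)\le-\sqrt{b|z|}$ on $\overline U$, and this bound equals $-\Im z$ on $\partial U$. Apply Lemma \ref{lem:barrier}.
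\end{proof}

\begin{prop}\label{prop:factor}
For every $\mu\in\calN$ there is $\eta\in{\rm ID}(*)$ such that $\mu*\eta\in\calD$.
\end{prop}

\begin{proof}
We use the Wiener-L\'evy theorem \cite[Chapter 1]{RS}: if $f\in L^1(\R)$, $I$ is a compact interval and $\Theta$ is analytic near $\widehat f(I)$, then $\Theta\circ\widehat f=\widehat g$ on $I$ for some $g\in L^1(\R)$.

Choose $T>0$ with $|\widehat\mu-1|\le1/2$ on $I:=[-T,T]$, and $k\in L^1(\R)$ with $\widehat k=1$ on $I$. Taking $f=\mu*k$ and $\Theta=\log$, we obtain $g\in L^1(\R)$ with $\widehat g=\psi_\mu$ on $I$. Since $\psi_\mu(-t)=\overline{\psi_\mu(t)}$, we may replace $g$ by its real part. Since $\psi_\mu(0)=0$,
\[
\psi_\mu(t)=\int_\R(e^{itx}-1)g(x)dx,\qquad t\in I.
\]
Let $\eta_\pm$ be the compound Poisson distributions with L\'evy measures $g^\pm(x)dx$. Then $\psi_{\mu*\eta_-}=\psi_{\eta_+}$ on $I$. Take $b\ge1$ as in \eqref{eq:growth}. For some constant $C$,
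\[
|L_{\mu*\eta_-}(z)-L_{\eta_+}(z)|\le C|z|^2e^{-T\Im z},\qquad\Im z\ge b.
\]
Where $(\Im z)^2\ge b|z|$, we have $1\le|z|\le(\Im z)^2$, so the right-hand side is bounded. Also $\Im L_{\eta_+}\le0$ by \eqref{eq:laplace} and \eqref{eq:P}. Thus Lemma \ref{lem:stable} applies to $\mu*\eta_-$, and we take $\eta:=\eta_-*\mathbf s_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v)]
Let $\mu\in\mathcal S\cap\calN$, and take $\eta$ from Proposition \ref{prop:factor}. Then $\Lambda'(\mu)\boxplus\Lambda(\eta)=\Lam(\mu*\eta)$. Hence $\varphi_{\Lambda'(\mu)}=L_{\mu*\eta}-L_\eta=L_\mu$, and $\mu\in\calD$.
\end{proof}

\subsection{Characteristic functions with zeros}

We finish by showing that continuity cannot in general be kept at distributions whose characteristic functions have zeros, even if we approach them only through QID distributions.

\begin{thm}\label{thm:zeros}
Let $c=7\sqrt2$ and $\mu_0:=\frac12(\delta_0+\delta_1)*\mathbf s_c$. Then $\mu_0$ is a weak limit of QID distributions in $\calD$, but $\Lam(\mu)$ has no limit as $\mu\wto\mu_0$ through such distributions. In particular, $\Lam$ has no continuous extension to the closure of $\calD$ in $\P$.
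\end{thm}

\begin{proof}
Let $B_q$ be as in Example \ref{ex:bernoulli}, and let $B_q':=\delta_1*\Dil_{-1}B_q$. Both are QID and tend to $\frac12(\delta_0+\delta_1)$ as $q\uparrow1$. By \eqref{eq:bernoulli} and \eqref{eq:laplace},
\[
L_{B_q}(z)=z\sum_{k\ge1}\frac{(-1)^{k+1}q^k}{z-k},\qquad L_{B_q'}(z)=1-z\sum_{k\ge1}\frac{(-1)^{k+1}q^k}{z+k}.
\]
The partial sums of $\sum_k(-1)^{k+1}q^k$ lie in $[0,1]$. Summation by parts shows that, for $y:=\Im z\ge1$, each of the two series has modulus at most
\[
\sum_{k\in\Z}\frac1{|z-k||z-k-1|}\le\sum_{k\in\Z}\frac1{|z-k|^2}\le\frac1{y^2}+\frac\pi y\le\frac5y .
\]
So both transforms are bounded by $6|z|^{1/2}$ where $y^2\ge|z|$. By Lemma \ref{lem:stable} with $b=1$ and $M=6$, the QID distributions $B_q*\mathbf s_c$ and $B_q'*\mathbf s_c$ belong to $\calD$ for all $0<q<1$. Both tend to $\mu_0$. However, by Abel's theorem, the difference of the Voiculescu transforms of their images satisfies
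\[
\lim_{q\uparrow1}\big(L_{B_q}(z)-L_{B_q'}(z)\big)=-1-z\sum_{k\ge1}(-1)^k\Big(\frac1{z-k}+\frac1{z+k}\Big)=-\frac{\pi z}{\sin\pi z}\ne0.
\]
By (F4), the two families of images have no common weak limit.
\end{proof}

Theorem \ref{thm:main}(iii) shows that $\Lam$ is forced by additivity on the QID elements of $\calD$, and therefore by continuity on their closure in $\calD$. We have not proved uniqueness beyond this set.

\begin{problem}
Are the QID elements of $\calD$ dense in $\calD$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BNT02} O.~E. Barndorff-Nielsen and S. Thorbj\o rnsen, Self-decomposability and L\'evy processes in free probability, \emph{Bernoulli} 8 (2002), 323--366.

\bibitem{BNT04} O.~E. Barndorff-Nielsen and S. Thorbj\o rnsen, A connection between free and classical infinite divisibility, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 7 (2004), 573--590.

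\bibitem{BP} H. Bercovici and V. Pata, Stable laws and domains of attraction in free probability theory (with an appendix by P. Biane), \emph{Ann. of Math.} 149 (1999), 1023--1060.

\bibitem{BV93} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem{BV95} H. Bercovici and D. Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables, \emph{Probab. Theory Related Fields} 103 (1995), 215--222.

\bibitem{CG} G.~P. Chistyakov and F. G\"otze, Characterization problems for linear forms with free summands, arXiv:1110.1527.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{HMSU} I. Hotta, W. M\l otkowski, N. Sakuma and Y. Ueda, On freely quasi-infinitely divisible distributions, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 20 (2023), doi:10.30757/ALEA.v20-34. Numbering refers to arXiv:2107.09473.

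\bibitem{Jur} Z.~J. Jurek, On a method of introducing free-infinitely divisible probability measures, arXiv:1412.4445.

\bibitem{LPS} A. Lindner, L. Pan and K. Sato, On quasi-infinitely divisible distributions, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8483--8520.

\bibitem{Luk} E. Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, 1970.

\bibitem{RS} H. Reiter and J.~D. Stegeman, \emph{Classical Harmonic Analysis and Locally Compact Groups}, 2nd ed., Oxford University Press, 2000.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
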